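\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\vb}{\vspace{3mm}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TT}{^{\mathrm{T}}}
\newcommand{\vt}{\vartheta}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tN}{^{[N,h]}}

\begin{document}

\title{Markov-modulated Ornstein-Uhlenbeck processes:\\
an elementary proof of the functional central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper revisits the functional central limit theorem of Huang, Jansen, Mandjes, Spreij and De Turck for an Ornstein-Uhlenbeck process whose parameters are selected by a rapidly switching finite Markov chain. We give a short proof that covers all scalings at once. We first use the deviation matrix of the chain to write down an explicit exponential local martingale, which depends on a complex parameter. Real values of the parameter then give tightness and the law of large numbers, and imaginary values give the Gaussian finite-dimensional distributions. The argument needs no martingale central limit theorem, no theorem on convergence of stochastic integrals, and no ergodic theorem.

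\vb

\noindent{\it Keywords.} Markov modulation $\star$ Ornstein-Uhlenbeck processes $\star$ weak convergence $\star$ exponential martingales $\star$ deviation matrix
\end{abstract}

\section{Introduction}

An Ornstein-Uhlenbeck ({\sc ou}) process is driven by a constant drift $\alpha$, a linear restoring force of strength $\gamma$, and Brownian noise of intensity $\sigma^2$. If an independent finite-state Markov chain, the {\it background process}, decides which values of these parameters are in force, one obtains a {\it Markov-modulated} {\sc ou} ({\sc mmou}) process.

The main result of Huang, Jansen, Mandjes, Spreij and De Turck \cite[Thm.~5.1]{HJMST} is a functional central limit theorem ({\sc clt}) for this model. The transition rates of the chain are multiplied by $N$, and $\alpha$ and $\sigma^2$ by $N^h$, with $h\geqslant0$. After centering and normalizing, the process has a Gaussian limit. Its noise comes from the Brownian motion if $h<1$, from the chain if $h>1$, and from both if $h=1$.

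\vb

The proof in \cite{HJMST} computes the matrix-valued quadratic variation of the Dynkin martingale of the chain, and finds its limit by the ergodic theorem. It applies the martingale {\sc clt} twice, once for each source of noise. The two limits are carried through three stochastic integrals by means of \cite[Thm.~VI.6.22]{JS}, and are then recombined. The passage through the integrals is delicate: the cited theorem requires predictably uniformly tight ({\sc p-ut}) integrators, and the normalized occupation measure of the chain is not of this kind. Jansen \cite{JAN} pointed out this obstacle and proved a convergence theorem that overcomes it, by returning to the Dynkin martingale and bounding the remainder by the total variation of the integrand. Spreij and Storm \cite{SS} use the same device for a modulated counting process. This is the simplest earlier route that we know of, and it still relies on the limit theory of semimartingales.

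For related results on infinite-server queues, also obtained by martingale methods, see \cite{ABMTT,BTM}. Sun and Xie \cite{SX} treat nonlinear equations with state-dependent switching through the Poisson equation and a martingale problem; in their {\sc clt} the diffusion coefficient is not modulated.

\vb

Our contribution is a proof of the full theorem that rests on one computation. As in \cite{HJMST}, an integrating factor reduces the problem to the convergence of a process $Y$ without restoring force. We show that, for an explicit process $A$ and every complex $\vt$,
\[
\exp\big(\vt Y(t)-\tfrac12\vt^2A(t)\big)
\]
is a local martingale up to a factor $1+O(N^{-1/2})$, where the error bound is deterministic. This fact is used in two ways.
\begin{itemize}
\item[$\rhd$] For real $\vt$ the local martingale is positive. The maximal inequality then gives tightness, as well as the law of large numbers for the integrating factor.
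\item[$\rhd$] For imaginary $\vt$ it is bounded. Taking expectations then gives the limiting characteristic functions.
\end{itemize}
The two sources of noise are never separated, and the quadratic variation of the chain is never computed.

The ingredients are classical. Correcting a test function by solutions of the Poisson equation is the perturbed test function method of Kurtz \cite{KUR} and of Papanicolaou, Stroock and Varadhan \cite{PSV}; exponential versions are common in large deviations \cite{FK}. The multiplicative removal of a drift is discussed in \cite{PR}, and the use of exponential martingales to identify a limit in \cite[Ch.~VIII]{JS}. For constant coefficients, our correction is the second-order expansion of the eigenvector in the Wald martingale of a Markov additive process \cite[Ch.~XI]{ASM}. What shortens the proof is that the random integrating factor can be placed {\it inside} this correction, because it is Lipschitz uniformly in $N$.

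\vb

Section~\ref{MOD} fixes the notation and lists the standard facts that we use. Section~\ref{SCA} states and proves the theorem, and Section~\ref{DIS} comments on the argument.

\section{Model and preliminaries}\label{MOD}

Let $Q$ be a generator on $\{1,\ldots,d\}$ with a unique invariant distribution $\vec\pi$ (a column vector); transient states are allowed. With $\one$ the all-ones vector, put $\Pi:=\one\vec\pi\TT$. The {\it deviation matrix} is $D:=(\Pi-Q)^{-1}-\Pi$; see \cite{CS}. From $\Pi Q=Q\Pi=0$ and $\Pi^2=\Pi$ one gets
\begin{equation}\label{eq:D}
QD=\Pi-I,\qquad \Pi D=D\Pi=0.
\end{equation}
We write $\vec x\circ\vec y$ for the componentwise product of two vectors. The model parameters are $\vec\alpha,\vec\sigma\in\mathbb R^d$ and $\vec\gamma\in(0,\infty)^d$, with averages
\[
\alpha_\infty:=\vec\pi\TT\vec\alpha,\qquad
\gamma_\infty:=\vec\pi\TT\vec\gamma,\qquad
\sigma_\infty^2:=\vec\pi\TT(\vec\sigma\circ\vec\sigma).
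\]

For each $N$, let $X=X^{[N]}$ be a Markov chain with generator $NQ$ and arbitrary initial distribution. Let $B$ be a standard Brownian motion and $M_0$ a random variable that does not depend on $N$. We take $M_0$, $X$ and $B$ independent, and use the augmented filtration that they generate. For $h\geqslant0$, the scaled {\sc mmou} process is the solution of the linear equation
\begin{equation}\label{eq:M}
\dd M\tN(t)=\big(N^h\alpha_{X(t)}-\gamma_{X(t)}M\tN(t)\big)\,\dd t+N^{h/2}\sigma_{X(t)}\,\dd B(t)
\end{equation}
with $M\tN(0)=M_0$.

For a vector-valued process $\vec u$, let $u_X(t):=u_{X(t)}(t)$ be the component selected by the chain. Thus $u_X=\vec u\TT\vec Z$, where $Z_i(t):=1_{\{X(t)=i\}}$. By Dynkin's formula, $\vec K(t):=\vec Z(t)-\int_0^tNQ\TT\vec Z(s)\,\dd s$ is a martingale. If $\vec u$ is adapted and has Lipschitz paths, integration by parts therefore gives
\begin{equation}\label{eq:dynkin}
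\dd u_X=(\vec u'+NQ\vec u)_X\,\dd t+\vec u\TT\dd\vec K.
\end{equation}

Weak convergence of processes is meant in $C[0,T]$ with the uniform norm, for every $T>0$. This is equivalent to weak convergence in $C[0,\infty)$, and implies it in the Skorokhod space. Besides It\^o's formula, L\'evy's continuity theorem and Slutsky's lemma, we use two textbook facts.
\begin{itemize}
\item[(a)] A nonnegative c\`adl\`ag local martingale $L$ that starts at $1$ is a supermartingale, and $\PP(\sup_tL(t)\geqslant x)\leqslant1/x$ for $x>0$.
\item[(b)] Let $w(y,\delta):=\sup_{|t-s|\leqslant\delta}|y(t)-y(s)|$, and let $Y_N,Y_\infty$ be random elements of $C[0,T]$. Suppose that the finite-dimensional distributions of $Y_N$ converge to those of $Y_\infty$, and that $\lim_{\delta\downarrow0}\limsup_{N}\PP(w(Y_N,\delta)\geqslant\varepsilon)=0$ for all $\varepsilon>0$. Then $Y_N$ converges weakly to $Y_\infty$ \cite[Thm.~7.5]{BIL}.
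\end{itemize}

\section{Parameter scaling}\label{SCA}

In this section we let $N\to\infty$ with $h\geqslant0$ fixed. The centering function $\varrho$ solves
\[
\varrho'(t)=\alpha_\infty-\gamma_\infty\varrho(t),\qquad \varrho(0)=1_{\{h=0\}}M_0.
\]
With $\vec b(t):=\vec\alpha-\varrho(t)\vec\gamma$, define
\[
V(t):=\int_0^t\vec b(s)\TT\big(\diag\{\vec\pi\}D+D\TT\diag\{\vec\pi\}\big)\vec b(s)\,\dd s
\]
and
\[
v(t):=\sigma_\infty^2\,1_{\{h\leqslant1\}}+V'(t)\,1_{\{h\geqslant1\}}.
\]
The function $v$ does not depend on $M_0$, since $\varrho(0)=0$ whenever $V$ enters. That $v$ is nonnegative will come out of the proof.

\begin{theorem}[{\cite[Thm.~5.1]{HJMST}}]\label{THM}
Let $h\geqslant0$ and $\beta:=\max\{h/2,\,h-1/2\}$. As $N\to\infty$, the process
\[
\hat M\tN(t):=N^{-\beta}\big(M\tN(t)-N^h\varrho(t)\big)
\]
converges weakly to the solution of
\begin{equation}\label{eq:limit}
\dd\hat M(t)=-\gamma_\infty\hat M(t)\,\dd t+\sqrt{v(t)}\,\dd B(t),\qquad\hat M(0)=0.
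\end{equation}
\end{theorem}

The three regimes $h<1$, $h=1$ and $h>1$ of \cite[Cor.~5.3]{HJMST} can be read off from $v$. For $h=0$, conditioning on $M_0$ and adding $\varrho$ back gives \cite[Cor.~5.2]{HJMST}:

\begin{corollary}
The weak limit of $M^{[N,0]}$ is the {\sc ou} process with parameters $(\alpha_\infty,\gamma_\infty,\sigma_\infty)$ and initial value $M_0$.
\end{corollary}

The one computation that the proof requires is isolated in a lemma. Fix $T>0$. From now on, $O(\cdot)$ denotes a bound whose constant is {\it deterministic} and independent of $t\in[0,T]$ and of $N$; it may depend on $\vt$. We mostly suppress $N$ in the notation.

\begin{lemma}\label{LEM}
For each $N$, let $\vec f$ and $\vec g$ be adapted $\mathbb R^d$-valued processes with Lipschitz paths. Assume that $\vec f,\vec f',\vec g,\vec g'$ are $O(1)$ and that $\vec\pi\TT\vec f\equiv0$. Put $\vec c:=\vec g\circ\vec g+2\vec f\circ(D\vec f)$ and
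\[
Y(t):=\sqrt N\int_0^tf_X(s)\,\dd s+\int_0^tg_X(s)\,\dd B(s),\qquad
A(t):=\int_0^t\vec\pi\TT\vec c(s)\,\dd s.
\]
Then for every $\vt\in\mathbb C$ and all large $N$ there is a c\`adl\`ag local martingale $L_\vt$ on $[0,T]$, real if $\vt$ is real, such that
\begin{equation}\label{eq:L}
L_\vt(t)=\big(1+O(N^{-1/2})\big)\exp\big(\vt Y(t)-\tfrac12\vt^2A(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R:=\exp(\vt Y-\frac12\vt^2A)$. By It\^o's formula,
\[
\dd R=R\,(p_X\,\dd t+\vt g_X\,\dd B),\qquad
\vec p:=\vt\sqrt N\vec f+\tfrac12\vt^2(\vec g\circ\vec g-\Pi\vec c).
\]
To cancel the drift we multiply $R$ by $u_X$, where
\[
\vec u:=\one+\frac{\vt}{\sqrt N}\,D\vec f+\frac{\vt^2}{2N}\,D\vec c.
\]
Both $\vec u-\one$ and $\vec u'$ are $O(N^{-1/2})$. As $R$ is continuous and $u_X$ has finite variation, the product rule and \eqref{eq:dynkin} give
\[
\dd(Ru_X)=R\,\big(r_X\,\dd t+\vec u\TT\dd\vec K+\vt u_Xg_X\,\dd B\big),\qquad
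\vec r:=\vec u'+NQ\vec u+\vec p\circ\vec u.
\]
Now
\begin{align*}
NQ\vec u&=-\vt\sqrt N\vec f-\tfrac12\vt^2(\vec c-\Pi\vec c),\\
\vec p\circ\vec u&=\vec p+\vt^2\vec f\circ(D\vec f)+O(N^{-1/2})
=\vt\sqrt N\vec f+\tfrac12\vt^2(\vec c-\Pi\vec c)+O(N^{-1/2}).
\end{align*}
The first line uses $QD=\Pi-I$ and $\Pi\vec f=\vec0$, and the second uses the definition of $\vec c$. Hence $\vec r=O(N^{-1/2})$. For large $N$ we have $|u_X|\geqslant\frac12$, and we set
\[
L_\vt(t):=R(t)\,u_X(t)\exp\Big(-\int_0^t\frac{r_X(s)}{u_X(s)}\,\dd s\Big).
\]
This process satisfies \eqref{eq:L}. Its differential has no $\dd t$ term, so it is a local martingale.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{THM}]
The law of the limit does not depend on $M_0$. By conditioning and bounded convergence, we may therefore assume that $M_0$ is a constant.

\vb

$\rhd$ {\it Step} 1: {\it real $\vt$.}
Consider any $\vec f,\vec g$ as in Lemma~\ref{LEM}, and let $\kappa$ be a constant with $|A'|\leqslant\kappa$ for all $N$. Fix $\delta\in(0,T]$ and take $\vt=\pm\delta^{-1/2}$. By \eqref{eq:L}, for all large $N$ and all $0\leqslant s\leqslant t\leqslant s+\delta\leqslant T$,
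\[
\frac{L_\vt(t)}{L_\vt(s)}\geqslant\frac12\exp\Big(\pm\frac{Y(t)-Y(s)}{\sqrt\delta}-\frac\kappa2\Big).
\]
As a process in $t\geqslant s$, the left-hand side is a positive local martingale that starts at $1$. Applying fact (a) for both signs, we obtain
\begin{equation}\label{eq:max}
\PP\Big(\sup_{s\leqslant t\leqslant s+\delta}|Y(t)-Y(s)|\geqslant x\Big)\leqslant4\,e^{\kappa/2-x/\sqrt\delta}\qquad\text{for all }x>0.
\end{equation}
As a first application, let $\Gamma(t):=\int_0^t\gamma_{X(s)}\,\dd s$. The choice $\vec f=\vec\gamma-\gamma_\infty\one$, $\vec g=\vec0$ gives $Y(t)=\sqrt N(\Gamma(t)-\gamma_\infty t)$. So \eqref{eq:max} with $s=0$, $\delta=T$ and $x=\varepsilon\sqrt N$ shows that
\begin{equation}\label{eq:lln}
\sup_{t\leqslant T}|\Gamma(t)-\gamma_\infty t|\to0\quad\text{in probability.}
\end{equation}

\vb

$\rhd$ {\it Step} 2: {\it the integrating factor.}
Since $\varrho'=\vec\pi\TT\vec b$, Equation~\eqref{eq:M} reads
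\[
\dd\hat M\tN=-\gamma_X\hat M\tN\,\dd t+N^{h-\beta}(\vec b-\Pi\vec b)_X\,\dd t+N^{h/2-\beta}\sigma_X\,\dd B.
\]
Multiplying by $e^{\Gamma}$ and integrating, we find
\begin{equation}\label{eq:rep}
\hat M\tN(t)=e^{-\Gamma(t)}\big(\hat M\tN(0)+Y(t)\big),
\end{equation}
where, for the rest of the proof, $Y$ and $A$ are the processes of Lemma~\ref{LEM} for
\[
\vec f:=N^{\min\{h-1,0\}/2}\,e^{\Gamma}\,(\vec b-\Pi\vec b),\qquad
\vec g:=N^{\min\{1-h,0\}/2}\,e^{\Gamma}\,\vec\sigma.
\]
The lemma applies because $\vec\pi\TT\vec f=0$, both powers of $N$ are at most $1$, $\vec b$ is smooth and deterministic, and $0\leqslant\Gamma'\leqslant\max_i\gamma_i$. From $\Pi D=D\Pi=0$ we get
\[
2\,\vec\pi\TT\big((\vec b-\Pi\vec b)\circ D(\vec b-\Pi\vec b)\big)=2\,\vec b\TT\diag\{\vec\pi\}D\vec b=V'.
\]
Consequently,
\[
A(t)=\int_0^te^{2\Gamma(s)}\big(N^{\min\{1-h,0\}}\sigma_\infty^2+N^{\min\{h-1,0\}}V'(s)\big)\,\dd s,
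\]
which by \eqref{eq:lln} converges in probability to $A_\infty(t):=\int_0^te^{2\gamma_\infty s}v(s)\,\dd s$.

\vb

$\rhd$ {\it Step} 3: {\it imaginary $\vt$.}
Take $0=t_0<\cdots<t_k\leqslant T$ and $\lambda_1,\ldots,\lambda_k\in\mathbb R$, and let $\Delta_j$ denote the increment over $[t_{j-1},t_j]$. Since $A=O(1)$, \eqref{eq:L} shows that $L_{\ii\lambda_j}$ and its reciprocal are bounded for large $N$. In particular $L_{\ii\lambda_j}$ is a martingale. Conditioning successively at $t_{k-1},\ldots,t_0$ gives
\[
1=\EE\prod_{j=1}^k\frac{L_{\ii\lambda_j}(t_j)}{L_{\ii\lambda_j}(t_{j-1})}
=\EE\exp\Big(\ii\sum_{j=1}^k\lambda_j\Delta_jY+\frac12\sum_{j=1}^k\lambda_j^2\Delta_jA\Big)+O(N^{-1/2}).
\]
By bounded convergence, replacing $A$ by the deterministic $A_\infty$ changes the last expectation by $o(1)$. Therefore
\[
\EE\exp\Big(\ii\sum_{j=1}^k\lambda_j\Delta_jY\Big)\to\exp\Big(-\frac12\sum_{j=1}^k\lambda_j^2\Delta_jA_\infty\Big).
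\]
The left-hand side has modulus at most $1$ for every choice of the $t_j$ and $\lambda_j$. Hence $A_\infty$ is nondecreasing, that is, $v\geqslant0$. By L\'evy's continuity theorem, the finite-dimensional distributions of $Y$ converge to those of
\[
Y_\infty(t):=\int_0^te^{\gamma_\infty s}\sqrt{v(s)}\,\dd B(s).
\]

\vb

$\rhd$ {\it Step} 4: {\it conclusion.}
Cut $[0,T]$ into $m$ intervals of length $\delta=T/m$. If $w(Y,\delta)\geqslant3\varepsilon$, then on one of these intervals $Y$ moves at least $\varepsilon$ away from its value at the left endpoint. So \eqref{eq:max} yields
\[
\limsup_{N\to\infty}\PP\big(w(Y,T/m)\geqslant3\varepsilon\big)\leqslant4m\,e^{\kappa/2-\varepsilon\sqrt{m/T}},
\]
which tends to $0$ as $m\to\infty$. By Step~3 and fact (b), $Y$ converges weakly to $Y_\infty$.

Finally, $\hat M\tN(0)=1_{\{h>0\}}N^{-\beta}M_0\to0$. By \eqref{eq:lln}, \eqref{eq:rep} and Slutsky's lemma, $\hat M\tN$ converges weakly to $e^{-\gamma_\infty t}Y_\infty(t)$, which is the solution of \eqref{eq:limit}.
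\end{proof}

\begin{remark}
For constant $M_0$ the proof also gives convergence of all moments. Indeed, by \eqref{eq:rep} and \eqref{eq:max} with $\delta=T$, the variables $\sup_{t\leqslant T}|\hat M\tN(t)|$ have exponential tails, uniformly in large $N$. In particular,
\[
N^{-2\beta}\,{\mathbb V}{\rm ar}\,M\tN(t)\to\int_0^te^{-2\gamma_\infty(t-s)}v(s)\,\dd s.
\]
In \cite[Section~3.2]{HJMST} these asymptotics are computed for equal $\gamma_i$ and a stationary background process.
\end{remark}

\section{Discussion and concluding remarks}\label{DIS}

Lemma~\ref{LEM} does the work that was previously divided among the ergodic theorem, the martingale {\sc clt} and the convergence theory of stochastic integrals. It also accounts for the form of the variance: $\vec c$ is the term of order one that remains after the term of order $\sqrt N$ in the drift has been cancelled. For this reason the matrix computation of \cite[Prop.~3.2]{HJMST} is not needed, either to identify $V$ or to see that $v\geqslant0$.

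The bound on $\vec f'$ is what allows us to avoid taking limits inside an integral. Uniform convergence of the integrand, which is what \cite[Lemma~5.4]{HJMST} assumes, is not enough for such a passage. For example, $N^{-1/2}\cos Nt\to0$ and $B(t)+N^{-1/2}\sin Nt\to B(t)$ uniformly, but the integral of the first process against the second tends to $t/2$. For {\sc mmou} the required bound is automatic, because the equation is linear and the state space is finite. Integrands that admit no deterministic Lipschitz bound lie outside Lemma~\ref{LEM}; for these we refer to \cite{JAN}.

\begin{thebibliography}{99}\small

\bibitem{ABMTT} D.~Anderson, J.~Blom, M.~Mandjes, H.~Thorsdottir and K.~De Turck. A functional central limit theorem for a Markov-modulated infinite-server queue. arXiv:1309.3962.

\bibitem{ASM} S.~Asmussen (2003). {\it Applied Probability and Queues}, 2nd edition. Springer.

\bibitem{BIL} P.~Billingsley (1999). {\it Convergence of Probability Measures}, 2nd edition. Wiley.

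\bibitem{BTM} J.~Blom, K.~De Turck and M.~Mandjes (2016). Functional central limit theorems for Markov-modulated infinite-server systems. {\it Math.\ Methods Oper.\ Res.} {\bf 83}, 351--372.

\bibitem{CS} P.~Coolen-Schrijner and E.~van Doorn (2002). The deviation matrix of a continuous-time Markov chain. {\it Probab.\ Engrg.\ Inform.\ Sci.} {\bf 16}, 351--366.

\bibitem{FK} J.~Feng and T.~G.~Kurtz (2006). {\it Large Deviations for Stochastic Processes}. American Mathematical Society.

\bibitem{HJMST} G.~Huang, H.~M.~Jansen, M.~Mandjes, P.~Spreij and K.~De Turck (2016). Markov-modulated Ornstein-Uhlenbeck processes. {\it Adv.\ Appl.\ Probab.} {\bf 48}, 235--254. Our numbering and comments refer to the preprint arXiv:1412.7952 of December 2014.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev (2003). {\it Limit Theorems for Stochastic Processes}, 2nd edition. Springer.

\bibitem{JAN} H.~M.~Jansen. Weak convergence of stochastic integrals with respect to the state occupation measure of a Markov chain. arXiv:1712.03396.

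\bibitem{KUR} T.~G.~Kurtz (1973). A limit theorem for perturbed operator semigroups with applications to random evolutions. {\it J.\ Funct.\ Anal.} {\bf 12}, 55--67.

\bibitem{PR} Z.~Palmowski and T.~Rolski (2002). A technique for exponential change of measure for Markov processes. {\it Bernoulli} {\bf 8}, 767--785.

\bibitem{PSV} G.~C.~Papanicolaou, D.~W.~Stroock and S.~R.~S.~Varadhan (1977). Martingale approach to some limit theorems. In: {\it Papers from the Duke Turbulence Conference}, Duke Univ.\ Math.\ Ser.\ III.

\bibitem{SS} P.~Spreij and J.~Storm. Diffusion limits for a Markov modulated binomial counting process. arXiv:1801.03682.

\bibitem{SX} X.~Sun and Y.~Xie. Poisson equation and application to multi-scale SDEs with state-dependent switching. arXiv:2304.04969.

\end{thebibliography}

\end{document}
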